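# A short proof of existence and completeness for holomorphic Poisson deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kim's existence and completeness theorems for compact holomorphic Poisson manifolds by one elementary argument, without the analytic hypothesis in his existence theorem. We use a Čech complex in which each index of a cochain has its own radius. In this complex the gluing equations are analytic maps between fixed Banach spaces, and both theorems follow from one convergence lemma.

## 1. Introduction

### The theorem

Let $(M,\Lambda)$ be a compact connected holomorphic Poisson manifold of dimension $n$, with tangent sheaf $\Theta$. Brackets are Schouten brackets. For a vector field $v$, the bracket $[v,Q]=-[Q,v]$ is the Lie derivative of $Q$. Let $\mathbb H^p$ be the hypercohomology of
$$\Theta\xrightarrow{[\Lambda,\cdot]}\wedge^2\Theta\xrightarrow{[\Lambda,\cdot]}\wedge^3\Theta\to\cdots,$$
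with $\Theta$ in degree $0$. Čech cochains are indexed by all ordered tuples, with repetitions allowed. The total differential in Čech degree $a$ is $D=\delta-(-1)^a[\Lambda,\cdot]$. Listing the vector field component first, we have
$$
\begin{aligned}
Du&=\big(u_k-u_j,\ [u_k,\Lambda]\big),\\
D(\theta,\lambda)&=\big(\theta_{ij}+\theta_{jk}-\theta_{ik},\ \lambda_k-\lambda_j-[\theta_{jk},\Lambda],\ -[\Lambda,\lambda_k]\big),\\
D(\alpha,\beta,\gamma)&=\big(\delta\alpha,\ \delta\beta+[\alpha,\Lambda],\ \delta\gamma+[\Lambda,\beta],\ -[\Lambda,\gamma]\big).
\end{aligned}\tag{1}
$$

A *family* is a proper holomorphic submersion $\mathcal M\to B$ onto a domain $0\in B\subset\mathbb C^m$, with a holomorphic bivector field that is tangent to the fibres and Poisson on each of them. The fibre over $0$ is identified with $(M,\Lambda)$. These are the Poisson analytic families of [1], since a submersion with compact connected fibres is proper.

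A *product chart* over an open set $U\subset M$ is an open holomorphic embedding $\iota:U\times B_0\to\mathcal M$ over a neighbourhood $B_0$ of $0$, with $\iota(w,0)=w$. Product charts exist near every point of $M$. Given product charts $\iota_j$ over a covering of $M$, put $f_{jk}=\iota_j(\cdot,t)^{-1}\circ\iota_k(\cdot,t)$, and let $\Lambda_k$ be the bivector field in the chart $\iota_k(\cdot,t)$. These data depend holomorphically on $t$, equal $\mathrm{id}$ and $\Lambda$ at $t=0$, and satisfy
$$f_{ij}\circ f_{jk}=f_{ik},\qquad f_{jk}^*\Lambda_j=\Lambda_k,\qquad[\Lambda_k,\Lambda_k]=0.\tag{2}$$
Differentiating at $t=0$ in a direction $\tau$ gives a cocycle $\kappa(\tau)=(\partial_\tau f_{jk},\partial_\tau\Lambda_k)$. A change of product charts changes it by a coboundary. The *Poisson Kodaira–Spencer map* $T_0B\to\mathbb H^1$ sends $\tau$ to the class of $\kappa(\tau)$.

The family is *complete at $0$* if every family $\mathcal N\to B'$ is, near $0\in B'$, isomorphic to the pullback $\sigma^*\mathcal M$ for some holomorphic germ $\sigma:(B',0)\to(B,0)$. The isomorphism must be Poisson and must be the identity on $M$.

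**Theorem.**

**(A) Existence.** If $\mathbb H^2=0$, there is a family whose Poisson Kodaira–Spencer map is bijective.

**(B) Completeness.** Every family whose Poisson Kodaira–Spencer map is surjective is complete at $0$.

### Previous work

For complex manifolds without a Poisson structure, (A) is due to Kodaira, Nirenberg and Spencer [3], and (B) to Kodaira and Spencer [4].

Kim [1] proved (B). He proved (A) under the additional assumption that the Laplacian of $\bar\partial+[\Lambda,\cdot]$ is strongly elliptic and of diagonal type. His proof of (A) translates families into a Maurer–Cartan equation, then uses Green operators, Schauder estimates, elliptic regularity and the Newlander–Nirenberg theorem. His proof of (B) is a separate argument, by coordinate computations and explicit majorants. These are the only proofs of the Poisson statements that I know in the literature.

Kuranishi's elliptic method [6] also underlies Gualtieri's theorem for the related deformation problem of generalized complex structures [7]. Cortés and Pilatus [8] recently reworked that method using Nash–Moser theory.

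The direct approach to (A) is to solve (2) by power series. It meets a known convergence difficulty; see [5, pp. 248–259] and, in the Poisson setting, the introduction of [2]. For complex manifolds, Forster and Knorr [9] overcame the difficulty with an additional smoothing procedure for cocycles.

### What is new

The difficulty is that $f_{ij}\circ f_{jk}$ is defined only after shrinking the domain, and one cannot shrink by a fixed amount at every order. However, only the *outer* map of a composition needs spare room. So we take nested polydiscs $U_j^0\Supset U_j^1\Supset U_j^2$, define $f_{jk}$ on $U_j^1\cap U_k^0$, and impose the cocycle equation on $U_i^2\cap U_j^1\cap U_k^0$. These domains stay fixed throughout the induction. Proposition 3 shows that the resulting "staircase" complex has the cohomology we need.

The contribution is the resulting common proof of (A) and (B). It needs no harmonic theory, Newlander–Nirenberg theorem or smoothing procedure, and it quotes no theorem of deformation theory. One quadratic inequality replaces the majorant computations. Associativity, naturality of the bracket and the Jacobi identity replace the coordinate computations. Kim's analytic hypothesis never arises.

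Several ingredients are classical. Lemma 1 is an abstract form of Cauchy's majorant method, as used in [4]. Mixed double intersections occur in the estimates of [5, Chapter 6]. Banach analytic methods in deformation theory go back to Douady [10]. Lemma 2 is known (see [11] and its references), and we include a proof.

We use Cauchy's estimates, the open mapping theorem, and the following textbook facts.

- A covering of $M$ by coordinate polydiscs computes the cohomology of holomorphic vector bundles, and hence $\mathbb H^p$. These groups are finite dimensional (Leray, Cartan, Serre).
- The function $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$, and a distribution killed by $\bar\partial$ is a holomorphic function.
- A bounded map $F$ from a ball about $0$ in a complex Banach space to another such space, holomorphic on every complex line, is *analytic*. That is, near $0$ we have $F(y)=F(0)+\sum_{d\ge1}F_d(y,\dots,y)$, with $F_d$ $d$-linear and $\|F_d\|\le C^d$ for some $C$ (see [12]).

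## 2. A convergence lemma

**Lemma 1.** Let $X,Y$ be Banach spaces, and let $F(s,x)$ be an analytic map from a neighbourhood of $0$ in $\mathbb C^l\times X$ to $Y$, with $F(0,0)=0$. Suppose that $A=\partial_xF(0,0)$ has closed range, and that the following holds.

$(*)$ If $x(s)$ is a polynomial with $x(0)=0$ and $F(s,x(s))=O(|s|^\nu)$, $\nu\ge1$, then the Taylor coefficients of $F(s,x(s))$ of degree $\nu$ lie in $A(X)$.

Then $F(s,x(s))=0$ for some holomorphic germ $x(s)$ with $x(0)=0$. If $\partial_sF(0,0)=0$, one can take $x(s)=O(|s|^2)$.

*Proof.* By the open mapping theorem, there is a constant $c$ such that each $y\in A(X)$ has a preimage of norm at most $c\|y\|$. Write $F(s,x)=Ax+R(s,x)$. Since $\partial_xR(0,0)=0$, changing $x(s)$ in degrees $\ge\nu$ changes $R(s,x(s))$ only in degrees $>\nu$.

Start with $x^0=0$. Suppose $x^{\nu-1}$ is a polynomial of degree $<\nu$ with $F(s,x^{\nu-1})=O(|s|^\nu)$. For $|\mu|=\nu$, the series $F(s,x^{\nu-1})$ and $R(s,x^{\nu-1})$ have the same coefficient $r_\mu$ of $s^\mu$. By $(*)$ we can choose $x_\mu$ with $Ax_\mu=-r_\mu$ and $\|x_\mu\|\le c\|r_\mu\|$. Then
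$$x^\nu=x^{\nu-1}+\sum_{|\mu|=\nu}x_\mu s^\mu$$
satisfies $F(s,x^\nu)=O(|s|^{\nu+1})$. If $\partial_sF(0,0)=0$, then $x^1=0$.

For a power series $y$, put $\|y\|_\rho=\sum\|y_\mu\|\rho^{|\mu|}$. Then $\|F_d(y,\dots,y)\|_\rho\le\|F_d\|\,\|y\|_\rho^d$. All the $r_\mu$ with $|\mu|\le\nu$ are coefficients of $R(s,x^{\nu-1})$. Also, $R$ consists of a term linear in $s$ and terms of order at least two in $(s,x)$. So there are $C,\varepsilon>0$, independent of $\nu$ and $\rho$, such that
$$\|x^\nu\|_\rho\le c\,\|R(s,x^{\nu-1})\|_\rho\le C\big(\rho+\|x^{\nu-1}\|_\rho^2\big)$$
whenever $\rho\le\varepsilon$ and $\|x^{\nu-1}\|_\rho\le\varepsilon$.

Choose $0<\rho\le\varepsilon$ with $2C\rho\le\varepsilon$ and $4C^2\rho\le1$. By induction, $\|x^\nu\|_\rho\le2C\rho$ for all $\nu$. Thus $x(s)=\sum x_\mu s^\mu$ converges near $0$, and $F(s,x(s))$ has zero Taylor series. ∎

## 3. The staircase complex

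**Lemma 2 (bounded Cousin problem).** Let $P\subset\mathbb C^n$ be a bounded open polydisc, and let finitely many open sets $W_i\subset\mathbb C^n$ cover $\overline P$. Let $e_{ij}$ be a cocycle of bounded holomorphic functions on the sets $P\cap W_i\cap W_j$. Then $e_{ij}=a_j-a_i$ with $a_i$ bounded and holomorphic on $P\cap W_i$.

*Proof.* Write $\bar\partial_r=\partial/\partial\bar z_r$. Let $\mathcal B$ be the space of $\varphi\in L^\infty(P)$ all of whose distributional derivatives $\bar\partial_{r_1}\cdots\bar\partial_{r_d}\varphi$ lie in $L^\infty(P)$. Let $T_r$ be extension by zero followed by convolution with $1/(\pi z_r)$ in the variable $z_r$. It preserves $L^\infty(P)$, and for $\varphi\in\mathcal B$,
$$\bar\partial_rT_r\varphi=\varphi,\qquad\bar\partial_{r'}T_r\varphi=T_r\bar\partial_{r'}\varphi\quad(r'\ne r).$$
Hence $T_r$ preserves $\mathcal B$.

Choose $\chi_h\in C_c^\infty(W_h)$ with sum $1$ on $\overline P$, and put $v_j=\sum_h\chi_he_{hj}$ on $P\cap W_j$. Then $v_j-v_i=e_{ij}$, so the forms $\bar\partial v_j$ glue to a $\bar\partial$-closed form $\omega$ on $P$. Its coefficients lie in $\mathcal B$, because antiholomorphic derivatives fall only on the $\chi_h$.

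Suppose $\eta=\eta_1d\bar z_1+\dots+\eta_rd\bar z_r$ is $\bar\partial$-closed with coefficients in $\mathcal B$. Then $\bar\partial_{r'}\eta_r=0$ for $r'>r$. So $\eta-\bar\partial T_r\eta_r$ is a form of the same kind involving only $d\bar z_1,\dots,d\bar z_{r-1}$. Applying this $n$ times gives $\omega=\bar\partial v$ with $v$ bounded. Take $a_j=v_j-v$. ∎

Choose finitely many charts $z_j$ of $M$, each mapping its domain $U_j$ onto the polydisc $\{|z|<5\}$, where $|z|$ is the maximum norm. Put $U_j(r)=\{|z_j|<r\}$ and
$$W_j=U_j(1),\qquad V_j=U_j(3),\qquad U_j^p=U_j(3+2^{-p})\quad(p\ge0).$$
We require the $W_j$ to cover $M$. The $U_j$ can be taken subordinate to any given open covering. Norms and distances refer to a fixed Hermitian metric on $M$.

For $a,q\ge0$, let $C^{a,q}$ be the Banach space, with the supremum norm, of cochains whose component $c_{i_0\dots i_a}$ is a bounded holomorphic section of $\wedge^{q+1}\Theta$ on
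$$U_{i_0}^{q+a}\cap U_{i_1}^{q+a-1}\cap\dots\cap U_{i_a}^{q}.$$
Deleting an index enlarges this domain, so $\delta:C^{a,q}\to C^{a+1,q}$ is defined and bounded. Raising $q$ shrinks every radius, so $[\Lambda,\cdot]:C^{a,q}\to C^{a,q+1}$ is bounded by Cauchy's estimates. Thus $K^p=\bigoplus_{a+q=p}C^{a,q}$, with differential $D$, is a complex of Banach spaces. In low degrees the domains are as follows.

| | vector fields | bivector fields | trivector fields |
|---|---|---|---|
| $K^0$ | $U_k^0$ | | |
| $K^1$ | $U_j^1\cap U_k^0$ | $U_k^1$ | |
| $K^2$ | $U_i^2\cap U_j^1\cap U_k^0$ | $U_j^2\cap U_k^1$ | $U_k^2$ |

**Proposition 3.** Restriction to the covering $\mathcal V=(V_j)$ induces a bijection $H^1(K)\to\mathbb H^1$ and an injection $H^2(K)\to\mathbb H^2$.

*Proof.* Fix $q$ and consider the restriction map of rows $C^{\bullet,q}\to\check C^\bullet(\mathcal V,\wedge^{q+1}\Theta)$. Restriction from the covering $(U_j)$ to $\mathcal V$ is an isomorphism on cohomology, and it factors through $C^{\bullet,q}$. So our map is surjective on cohomology in every degree.

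We show that it is injective on cohomology in degrees $0,1,2$. Degree $0$ follows from the identity theorem. In degrees $1$ and $2$, let $c$ be a $\delta$-cocycle with $c|_{\mathcal V}=\delta b$. The cochain $b$ is bounded on the smaller covering $(W_j)$.

*Degree 1.* Put $u_k=b_i+c_{ik}$ on $W_i\cap U_k^q$. This is independent of $i$, since $b_j-b_i=c_{ij}=c_{ik}-c_{jk}$ on overlaps. It defines $u\in C^{0,q}$, and $u_k-u_j=c_{ik}-c_{ij}=c_{jk}$.

*Degree 2.* For fixed $k$, the bounded sections $c_{ijk}-b_{ij}$ on $W_i\cap W_j\cap U_k^q$ form a cocycle in $(i,j)$. Indeed, their coboundary is $c_{ijk}-c_{hjk}+c_{hik}-c_{hij}=0$. Apply Lemma 2 to their components in the chart $z_k$, with $P=U_k^q$. It gives bounded holomorphic sections $a_{ik}$ on $W_i\cap U_k^q$ with
$$c_{ijk}-b_{ij}=a_{jk}-a_{ik}.$$
Put
$$u_{jk}=c_{hjk}+a_{hk}-a_{hj}\qquad\text{on }W_h\cap U_j^{q+1}\cap U_k^q.$$
Replacing $h$ by $i$ changes the right side by
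$$c_{ijk}-c_{hjk}+(c_{hik}-b_{hi})-(c_{hij}-b_{hi})=0.$$
So $u\in C^{1,q}$ is well defined. On each $W_h$ we have $(\delta u)_{ijk}=c_{hjk}-c_{hik}+c_{hij}=c_{ijk}$.

It follows that each row of the mapping cone of restriction is exact in degrees $\le1$. There are finitely many rows, all with $q\ge0$, so the total mapping cone is also exact in degrees $\le1$. Its long exact sequence gives the proposition. ∎

## 4. Maps near the identity

For a small vector field $v$ on an open set $S\subset U_j^0$, let $\mathrm{id}+_jv:S\to M$ be the map whose $z_j$-coordinates are $z_j+v(z_j)$. For maps $f,f':S\to M$ near the inclusion, let $f-_jf'$ be the vector field whose components in the chart $z_j$ are $z_j\circ f-z_j\circ f'$. We need two observations.

**Analyticity.** We shall form maps from a Banach ball into $K^p$ using these operations, composition, pullback and brackets. Each component will satisfy the following *margin condition*: its domain is relatively compact in the domain of every map or field that it differentiates or evaluates at a displaced point.

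By Cauchy's estimates, such a map is defined and bounded on a small ball; in particular, the Jacobians inverted in pullbacks are uniformly near the identity. Along a complex line, each component is jointly holomorphic in the line parameter and the point of $M$. Cauchy's estimates in the parameter are uniform in the point, so the Taylor series along the line converges in norm. The map is therefore analytic.

**Leading terms.** Pullback acts on functions and polyvector fields, preserves brackets, and satisfies $(f\circ g)^*=g^*f^*$. Let all maps and fields depend holomorphically on a parameter $s$, the maps being the identity at $s=0$. Fix $\nu\ge1$, and write $\equiv$ for equality modulo $O(|s|^{\nu+1})$. Clearly $f^*Q\equiv Q$ if $Q=O(|s|^\nu)$. Moreover, if $\alpha$ is homogeneous of degree $\nu$ in $s$, then for every $Q$,
$$f-_jf'\equiv\alpha\quad\Longrightarrow\quad f^*Q\equiv f'^*Q+[\alpha,Q].\tag{3}$$
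Indeed, $f\equiv(\mathrm{id}+_j\alpha)\circ f'$. By the definition of the Lie derivative, $(\mathrm{id}+_j\alpha)^*Q\equiv Q+[\alpha,Q]$, since the terms nonlinear in $\alpha$ have order at least $2\nu$.

## 5. Proof of existence

**The equation.** For small $(\theta,\lambda)\in K^1$, put $f_{jk}=\mathrm{id}+_j\theta_{jk}$ and $\Lambda_k=\Lambda+\lambda_k$. Define
$$\Phi(\theta,\lambda)=\Big((f_{ij}\circ f_{jk})-_if_{ik},\ \ \Lambda_k-f_{jk}^*\Lambda_j,\ \ -\tfrac12[\Lambda_k,\Lambda_k]\Big)\in K^2.$$
The margin condition holds in each component.

- In the first it concerns only $f_{ij}$, and $U_i^2\cap U_j^1\cap U_k^0\Subset U_i^1\cap U_j^0$.
- In the second it concerns $f_{jk}$ and $\Lambda_j$, and $U_j^2\cap U_k^1\Subset U_j^1\cap U_k^0$.
- In the third it concerns $\Lambda_k$, and $U_k^2\Subset U_k^1$.

So $\Phi$ is analytic, with $\Phi(0)=0$. By (1), and (3) with $\nu=1$, its derivative at $0$ is $D$.

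**The leading error is a cocycle.** Let $x(t)$ be a $K^1$-valued polynomial with $x(0)=0$. Suppose that $\Phi(x(t))\equiv(\alpha,\beta,\gamma)$, homogeneous of degree $\nu$ in $t$. By (3),
$$f_{jk}^*f_{ij}^*Q\equiv f_{ik}^*Q+[\alpha_{ijk},Q],\qquad f_{jk}^*\Lambda_j\equiv\Lambda_k-\beta_{jk},\qquad[\Lambda_k,\Lambda_k]\equiv-2\gamma_k.$$
We compute with germs at $t=0$ and at a point in the domain of the relevant component of $K^3$. All the terms below are defined there.

1. For a function $\varphi$, reduce $f_{jk}^*f_{ij}^*f_{hi}^*\varphi$ to $f_{hk}^*\varphi$ in the two possible ways. This gives $\alpha_{hij}+\alpha_{hjk}=\alpha_{ijk}+\alpha_{hik}$, so $\delta\alpha=0$.
2. The field $f_{jk}^*f_{ij}^*\Lambda_i$ is congruent both to $\Lambda_k-\beta_{jk}-\beta_{ij}$ and to $\Lambda_k-\beta_{ik}+[\alpha_{ijk},\Lambda]$. So $\delta\beta+[\alpha,\Lambda]=0$.
3. The identity $f_{jk}^*[\Lambda_j,\Lambda_j]=[f_{jk}^*\Lambda_j,f_{jk}^*\Lambda_j]$ gives $-2\gamma_j=-2\gamma_k-2[\Lambda,\beta_{jk}]$. So $\delta\gamma+[\Lambda,\beta]=0$.
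4. The Jacobi identity $[\Lambda_k,[\Lambda_k,\Lambda_k]]=0$ gives $[\Lambda,\gamma]=0$.

By (1), $D(\alpha,\beta,\gamma)=0$.

**Solution.** Assume $\mathbb H^2=0$. By Proposition 3, $D(K^1)$ equals the closed subspace $\ker D\subset K^2$, and there are cocycles $\xi_1,\dots,\xi_m\in K^1$ representing a basis of $\mathbb H^1$. Lemma 1 therefore applies to
$$F(t,y)=\Phi\Big(\sum_r t_r\xi_r+y\Big),$$
and $\partial_tF(0,0)=0$. We obtain a holomorphic germ $x(t)=\sum t_r\xi_r+O(|t|^2)$ with $\Phi(x(t))=0$. The corresponding $f_{jk}$ and $\Lambda_k$ satisfy (2) on the domains of $K^2$.

**Gluing.** Choose $\varepsilon>0$ so that, for each $j$, the $2\varepsilon$-neighbourhood of $V_j$ lies in $U_j^2$ and that of $W_j$ lies in $U_j(2)$. Choose a polydisc $B$ about $0$ so small that, for $t\in B$, each $f_{jk}$ moves points by less than $\varepsilon$ and each $f_{kk}$ is injective on $U_k^2$. The latter is possible because $f_{kk}$ is $C^1$-close to the identity on this polydisc. Then $f_{kk}\circ f_{kk}=f_{kk}$ gives $f_{kk}=\mathrm{id}$ on $V_k$.

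On $\coprod_kV_k\times B$, declare $(w,t)_k\sim(w',t)_j$ if $w\in U_j^1$ and $w'=f_{jk}(w)$. This relation is reflexive, and it is symmetric by (2) with $i=k$. If also $(w',t)_j\sim(w'',t)_i$, then $w$ is within $2\varepsilon$ of $V_i$. So $w\in U_i^2$, and (2) gives $w''=f_{ik}(w)$. Thus the relation is transitive.

The identifications are biholomorphisms between open sets. Their graphs are closed, because $(w,t)_k\sim(w',t)_j$ forces $w$ into the compact subset $\overline{U_j^2}$ of $U_j^1$. The quotient $\mathcal M$ is therefore a Hausdorff complex manifold, with a submersion to $B$ whose central fibre is $M$. Each $w\in V_k$ lies in some $W_j$, and then $f_{jk}(w)\in U_j(2)$. So the images of the sets $\overline{U_j(2)}\times B$ cover $\mathcal M$, and the submersion is proper.

By (2), the $\Lambda_k$ glue to a fibrewise Poisson structure. In the product charts $V_k\times B$ we have $\kappa(\partial/\partial t_r)=\xi_r|_{\mathcal V}$. Hence the Poisson Kodaira–Spencer map is bijective. This proves (A). ∎

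## 6. Proof of completeness

Let $\mathcal M\to B$ have surjective Poisson Kodaira–Spencer map, and let $\mathcal N\to B'$ be any family. We make no assumption on $\mathbb H^2$.

Choose the $U_j$ so small that both families have product charts over them, say $\iota_j$ and $\iota_j'$. These give data $f_{jk},\Lambda_k$ depending on $t\in B$, and $f'_{jk},\Lambda'_k$ depending on $s\in B'$. Both sets of data satisfy (2). For small $s$ and $t$, the maps are defined on fixed neighbourhoods of $\overline{U_j^0\cap U_k^0}$, and the bivector fields on fixed neighbourhoods of $\overline{U_k^0}$.

**The equation.** For small $u\in K^0$, put $g_k=\mathrm{id}+_ku_k$. Define
$$\Psi(s;t,u)=\Big((f_{jk}\circ g_k)-_j(g_j\circ f'_{jk}),\ \ g_k^*\Lambda_k-\Lambda'_k\Big)\in K^1.$$
Apart from the given data, the margin condition concerns only $g_j$ in the first component and $g_k$ in the second. It holds because $U_j^1\Subset U_j^0$ for all $j$. So $\Psi$ is analytic, with $\Psi(0;0,0)=0$. By (3), its derivative at the origin in the unknowns $(t,u)$ is
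$$A(\tau,u)=\kappa(\tau)+Du.$$
By the surjectivity hypothesis and Proposition 3, the range of $A$ is the closed subspace $\ker D\subset K^1$.

**The leading error is a cocycle.** Substitute polynomials $t(s),u(s)$ vanishing at $0$. Suppose that $\Psi\equiv(\alpha,\beta)$, homogeneous of degree $\nu$ in $s$. By (3),
$$g_k^*f_{jk}^*Q\equiv f_{jk}'^*g_j^*Q+[\alpha_{jk},Q],\qquad g_k^*\Lambda_k\equiv\Lambda_k'+\beta_k.$$
We again compute with germs, using (2) for both families.

1. For a function $\varphi$, expand both sides of $g_k^*f_{jk}^*f_{ij}^*\varphi=g_k^*f_{ik}^*\varphi$. This gives $\alpha_{ij}+\alpha_{jk}=\alpha_{ik}$.
2. Expanding $g_k^*f_{jk}^*\Lambda_j=g_k^*\Lambda_k$ gives $\beta_j+[\alpha_{jk},\Lambda]=\beta_k$.
3. Expanding $[g_k^*\Lambda_k,g_k^*\Lambda_k]=0$ gives $[\Lambda,\beta_k]=0$.

By (1), $D(\alpha,\beta)=0$.

**Solution.** Lemma 1 gives holomorphic germs $t=\sigma(s)$ and $u(s)$, vanishing at $0$, such that
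$$f_{jk}\circ g_k=g_j\circ f'_{jk}\ \text{ on }U_j^1\cap U_k^0,\qquad g_k^*\Lambda_k=\Lambda_k'\ \text{ on }U_k^1.\tag{4}$$

**Gluing.** By properness, the sets $\iota'_k(V_k\times\Delta)$ cover $\mathcal N|_\Delta$ for a small polydisc $\Delta$ about $0\in B'$. Define
$$G\big(\iota_k'(w,s)\big)=\iota_k\big(g_k(w),\sigma(s)\big),\qquad w\in V_k.$$
To see that this is consistent, suppose that $\iota_k'(w,s)=\iota_j'(w',s)$ with $w\in\overline{V_k}$ and $w'\in\overline{V_j}$. At $s=0$ this forces $w=w'$. By compactness, for small $\Delta$ it forces $w\in U_j^1$, and then $w'=f'_{jk}(w)$. By (4), the two definitions of $G$ agree, and $G$ preserves the Poisson structures.

Thus $G$ induces a holomorphic Poisson map $\mathcal N|_\Delta\to\sigma^*\mathcal M$ over $\Delta$ that is the identity on $M$. This map is a local biholomorphism along the compact fibre $M$ and is injective on it. It is therefore a biholomorphism between neighbourhoods of the two central fibres. By properness, these neighbourhoods contain all the fibres over a smaller $\Delta$. This proves (B). ∎

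**Remark.** Keeping only the row $q=0$ and the first components of $\Phi$ and $\Psi$ gives a proof of the classical theorems of [3] and [4].

## References

1. C. Kim, *Theorem of existence and completeness for holomorphic Poisson structures*, arXiv:1407.2026.
2. C. Kim, *Deformations of holomorphic Poisson maps*, arXiv:1512.09088.
3. K. Kodaira, L. Nirenberg and D. C. Spencer, *On the existence of deformations of complex analytic structures*, Ann. of Math. 68 (1958), 450–459.
4. K. Kodaira and D. C. Spencer, *A theorem of completeness for complex analytic fibre spaces*, Acta Math. 100 (1958), 281–294.
5. K. Kodaira, *Complex Manifolds and Deformation of Complex Structures*, Classics in Mathematics, Springer, 2005.
6. M. Kuranishi, *New proof for the existence of locally complete families of complex structures*, in Proceedings of the Conference on Complex Analysis, Springer, 1965, 142–154.
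7. M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011), 75–123.
8. V. Cortés and P. N. Pilatus, *Deformation theory of complex structures via Hamilton–Nash–Moser theory*, arXiv:2606.16834.
9. O. Forster and K. Knorr, *Ein neuer Beweis des Satzes von Kodaira–Nirenberg–Spencer*, Math. Z. 139 (1974), 257–291.
10. A. Douady, *Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné*, Ann. Inst. Fourier 16 (1966), 1–95.
11. P. W. Darko and C. H. Lutterodt, *Cohomology with $L^p$-bounds on polycylinders*, Internat. J. Math. Math. Sci. 18 (1995), 475–484.
12. J. Mujica, *Complex Analysis in Banach Spaces*, North-Holland, 1986.
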